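\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.1em,itemsep=0.2em}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Db}{\mathrm D^{\mathrm b}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\Bl}{\operatorname{Bl}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
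\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}

\title[A short proof of the Lin--Zhang rationality theorem]
{A short proof of the Lin--Zhang rationality theorem for surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, valid in every characteristic, of the theorem of Lin and Zhang that only rational surfaces carry full exceptional collections of line bundles. It is enough that the collection generate the structure sheaf of one point.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}

The subject of this note is the surface case of a conjecture of Orlov.

\begin{conjecture}[see {\cite[Introduction]{Via17}}]\label{conj:orlov}
Among smooth connected projective complex surfaces, only the rational ones have a full exceptional collection in their bounded derived category.
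\end{conjecture}

On a rational surface such a collection exists, and it can be made of line bundles \cite[Theorem~5.6]{HP11}. Lin and Zhang recently proved the conjecture for collections of line bundles \cite[Theorem~1.2]{LZ26a}, and extended the result to all algebraically closed fields by further arguments \cite[Theorem~A.1]{LZ26a}. We prove both statements at once, under a hypothesis weaker than fullness.

\begin{theorem}\label{thm:main}
Let $\cE$ be an exceptional collection of line bundles on a smooth connected projective surface $X$ over an algebraically closed field. If the thick subcategory of $\Db(X)$ generated by $\cE$ contains the structure sheaf of a closed point, then $X$ is rational. In particular, $X$ is rational if $\cE$ is full.
\end{theorem}

With the construction of Hille and Perling this becomes an equivalence.

\begin{corollary}\label{cor:characterization}
For $X$ as above, the following are equivalent: \textup{(i)} $X$ is rational; \textup{(ii)} some exceptional collection of line bundles generates $\Db(X)$; \textup{(iii)} some exceptional collection of line bundles generates a subcategory containing the structure sheaf of a closed point.
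\end{corollary}

Before \cite{LZ26a}, Brown and Shipman had treated full strong collections of line bundles \cite[Theorem~4.4]{BS17}. Zhang had treated strong collections of line bundles of maximal length, and full collections of line bundles in Picard number at most three \cite[Theorems~7.3 and~7.5]{Zha17}. Lin and Zhang have since extended their method to allow one member that is not a line bundle \cite[Theorem~1.3]{LZ26b}; we do not reprove that extension. The analogue of Conjecture~\ref{conj:orlov} is false in dimension at least four \cite[Corollary~1.7]{LZZ26}.

The main difficulty is to show that a collection is not full when all components of the zero divisors of maps between its members have nonnegative canonical degree. In \cite[\S\S3.1--3.3]{LZ26a} this is done by estimating Kuznetsov's height \cite{Kuz15}. The estimate needs the Picard groups of these divisors, the structure of the Hom algebra, the projectivity of $\operatorname{Ext}^1$ over that algebra, and a filtration of the bar complex in the normal Hochschild spectral sequence. The proof in \cite{LZ26b} builds on the same results. We replace all of this by one observation: the line bundles are iterated extensions of sheaves that have no maps to one another.

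The remaining difficulty is the presence of $(-1)$-curves. Here we keep the plan of \cite{LZ26a}, which is to deform and then contract. We move only one blowup center at a time, off a single curve, and we contract by taking direct images. Thus we need no minimal model, no space of iterated blowups, and no parameter space of rational curves. No step depends on the characteristic.

\subsection{Outline of the proof}\label{subsec:outline}

Let $\cE=(\cL_1,\ldots,\cL_n)$. Divide each $\cL_b$ by the last earlier member that maps to it, if there is one, and call the result $S_b$. Under the condition on canonical degrees, Riemann--Roch shows that $\Hom(\cL_t,S_b)=0$ for $t\ne b$. The iterated extensions of the $S_b$ then form an abelian category. It contains every cohomology sheaf of every object generated by $\cE$, and it contains no skyscraper sheaf (Proposition~\ref{prop:obstruction}).

Now suppose that $X$ is not rational and that $\cE$ generates a skyscraper sheaf. By the above, some zero divisor has a component of negative canonical degree. After a deformation, every such zero divisor is a single $(-1)$-curve (Proposition~\ref{prop:general}). One of these curves is the difference of two adjacent members (Proposition~\ref{prop:adjacent}). Contracting it gives a shorter counterexample (Proposition~\ref{prop:contraction}).

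\subsection{Organization of the article}

Section~\ref{sec:preliminaries} lists the classical facts that we use and proves a lemma of Ringel. In Section~\ref{sec:rationality}, Subsections~\ref{subsec:divisors} and~\ref{subsec:quotients} establish the obstruction, Subsections~\ref{subsec:moving}--\ref{subsec:contraction} deal with $(-1)$-curves, and Subsection~\ref{subsec:proof} concludes.

\subsection{Acknowledgements and sources}

The condition on canonical degrees, and the strategy of moving centers, minimizing an index gap and contracting, are due to Lin and Zhang \cite{LZ26a}. They also test collections against skyscraper sheaves in \cite{LZ26b}. Over $\mathbb C$, and for points outside the zero divisors, the conclusion of Proposition~\ref{prop:obstruction} follows from their height computation \cite[Theorem~1.2]{LZ26b}. Lemma~\ref{lem:ringel} is Ringel's process of simplification \cite{Rin76}, and the removal of one component at a time in Lemma~\ref{lem:vanishing} is a familiar device from the theory of rational surface singularities. The contributions of this note are the sheaves $S_b$, their use in place of the height, and the finite set $\Sigma$ that governs the deformation. Intermediate statements with an antecedent carry a reference, and all of them are proved here.

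\subsection{AI disclosure}

This note, including its proofs, was produced by an AI system.

\section{Exceptional line bundles and Ringel's simplification}\label{sec:preliminaries}

The ground field $k$ is algebraically closed. Surfaces are smooth, connected and projective, and points are closed. A sheaf is \emph{acyclic} if all its cohomology groups vanish. We write $K$ for the canonical class of the surface $X$, and $h^q(A)$, $\chi(A)$ for $h^q(X,\cO_X(A))$, $\chi(\cO_X(A))$.

Besides Serre duality, semicontinuity, base change and the finite generation of the N\'eron--Severi group, we use two theorems of Castelnuovo that hold in every characteristic; see \cite{Zar58} and \cite[Chapters~3 and~13]{Bad01}. Every $(-1)$-curve is the exceptional curve of the blowup of a surface at a point. A surface with $H^1(\cO_X)=H^2(\cO_X)=0$ and $|2K|=\varnothing$ is rational. We also use Riemann--Roch, which for a divisor $A$ and an effective divisor $G$ gives
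\begin{equation}\label{eq:rr}
\chi(A)-\chi(-A)=-K\cdot A,\qquad
\chi(\cO_G(A))=A\cdot G+\chi(\cO_G),\qquad
2\chi(\cO_G)=-G^2-K\cdot G.
\end{equation}

\subsection{Exceptional line bundles and Hom divisors}

Let $\cE=(\cL_1,\ldots,\cL_n)$ with $n\ge1$ and $\cL_i=\cO_X(D_i)$. The collection $\cE$ is \emph{exceptional} if $\RHom(\cL_i,\cL_i)=k$ for all $i$ and $\RHom(\cL_j,\cL_i)=0$ for $i<j$. Equivalently,
\begin{equation}\label{eq:exceptional}
H^1(\cO_X)=H^2(\cO_X)=0,\qquad \cO_X(D_i-D_j)\text{ is acyclic for }i<j.
\end{equation}
Let $\langle\cE\rangle$ be the smallest thick triangulated subcategory of $\Db(X)$ containing all $\cL_i$. We say that $\cE$ is \emph{full} if $\langle\cE\rangle=\Db(X)$, and that $\cE$ \emph{generates a point} if $\langle\cE\rangle$ contains the structure sheaf $\cO_x$ of some point $x$.

As in \cite{LZ26b}, a \emph{Hom divisor} of an exceptional collection is a member $D$ of a linear system $|D_b-D_a|$ with $a<b$. It is nonzero because $h^0(-D)=0$, and it gives an exact sequence
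\begin{equation}\label{eq:quotient}
0\longrightarrow\cL_a\longrightarrow\cL_b\longrightarrow\cL_b|_D\longrightarrow0.
\end{equation}

\subsection{Ringel's simplification}

\begin{lemma}[cf.\ {\cite[\S1.2]{Rin76}}]\label{lem:ringel}
Let $S_1,\ldots,S_n$ be nonzero coherent sheaves on $X$ such that every nonzero map $S_i\to S_j$ is an isomorphism. Let $\cW$ be the class of sheaves having a finite filtration whose successive quotients are among the $S_i$. Then the complexes whose cohomology sheaves all lie in $\cW$ form a thick triangulated subcategory of $\Db(X)$.
\end{lemma}

\begin{proof}
The class $\cW$ is closed under extensions. It suffices to show that it contains the kernel and cokernel of every map $\varphi\colon M\to N$ between its members. Indeed, closure under cones then follows from the long exact sequence, and direct summands are kernels of idempotents.

Suppose first that $M=S_i$ and $\varphi\ne0$. Let $N_r$ be the first step of the filtration of $N$ that contains $\varphi(M)$. The map $M\to N_r/N_{r-1}$ is nonzero, hence an isomorphism. So $\varphi$ is injective and $N_r=N_{r-1}\oplus\varphi(M)$. The cokernel of $\varphi$ is an extension of $N/N_r$ by $N_{r-1}$, and lies in $\cW$.

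In general, use induction on the length of the filtration of $M$, and let $S\subseteq M$ be its first step. If $\varphi(S)=0$, then $\varphi$ has the same cokernel as $\bar\varphi\colon M/S\to N$, and $\ker\varphi$ is an extension of $\ker\bar\varphi$ by $S$. Otherwise $\varphi|_S$ is injective and $N/\varphi(S)\in\cW$ by the first case, and $\varphi$ has the same kernel and cokernel as $M/S\to N/\varphi(S)$.
\end{proof}

\section{Rationality of surfaces}\label{sec:rationality}

Throughout this section, $\cE=(\cL_1,\ldots,\cL_n)$ is an exceptional collection of line bundles $\cL_i=\cO_X(D_i)$ on a surface $X$.

\subsection{Cohomology on Hom divisors}\label{subsec:divisors}

\begin{lemma}[cf.\ {\cite[Lemma~4.1]{Ela16}}]\label{lem:subdivisors}
Let $D\in|D_b-D_a|$ be a Hom divisor. Then $D$ is connected and $\chi(\cO_D)=1$. For $0<G\le D$ and $t\le a$,
\[
\chi(\cO_G(D_t-D_a))\ge0,\qquad \chi(\cO_G)\ge1.
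\]
\end{lemma}

\begin{proof}
By \eqref{eq:exceptional}, the sequence
\begin{equation}\label{eq:restriction}
0\longrightarrow\cO_X(D_t-D_b)\longrightarrow\cO_X(D_t-D_a)\longrightarrow\cO_D(D_t-D_a)\longrightarrow0
\end{equation}
gives $H^1(\cO_D(D_t-D_a))=0$. Since $H^2$ vanishes on a curve, the quotient $\cO_G(D_t-D_a)$ also has $H^1=0$. This proves the first inequality, and for $t=a$ it gives $\chi(\cO_G)=h^0(\cO_G)\ge1$. For $t=a$ the sequence also gives $H^0(\cO_D)=k$, whence the assertions about $D$.
\end{proof}

The next vanishing appears in the proof of \cite[Proposition~3.4]{LZ26a}, where it is deduced from a computation of $\Pic(D)$. Riemann--Roch is enough.

\begin{lemma}\label{lem:vanishing}
Let $D\in|D_b-D_a|$ be a Hom divisor with $K\cdot C\ge0$ for each of its prime components $C$. Then $\Hom(\cL_t,\cL_b|_D)=0$ for all $t\le a$.
\end{lemma}

\begin{proof}
Put $A=D_a-D_t$. We show that $H^0(\cO_G(A+G))=0$ for $0\le G\le D$, by induction on the sum of the multiplicities of $G$. The case $G=D$ is the lemma, and the case $G=0$ is trivial. For $G>0$, formulas \eqref{eq:rr} and Lemma~\ref{lem:subdivisors} give
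\[
(A+G)\cdot G=-\chi(\cO_G(-A))-\chi(\cO_G)-K\cdot G<0.
\]
Hence $(A+G)\cdot C<0$ for some prime component $C$ of $G$. In the exact sequence
\[
0\longrightarrow\cO_{G-C}(A+G-C)\longrightarrow\cO_G(A+G)\longrightarrow\cO_C(A+G)\longrightarrow0,
\]
the left term has no sections by induction, and the right term has none because its degree is negative.
\end{proof}

\subsection{Orthogonal quotients of the line bundles}\label{subsec:quotients}

\begin{proposition}\label{prop:obstruction}
If $K\cdot C\ge0$ for every prime component $C$ of every Hom divisor, then $\cE$ does not generate a point.
\end{proposition}

\begin{proof}
For each $b$ we define a quotient $S_b$ of $\cL_b$. If $\Hom(\cL_a,\cL_b)=0$ for all $a<b$, put $S_b=\cL_b$. Otherwise take the largest $a<b$ with $\Hom(\cL_a,\cL_b)\ne0$, choose $D\in|D_b-D_a|$, and put $S_b=\cL_b|_D$. We claim that
\begin{equation}\label{eq:dual}
\Hom(\cL_t,S_b)=
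\begin{cases}
k,&t=b,\\
0,&t\ne b.
\end{cases}
\end{equation}
This is clear when $S_b=\cL_b$. In the other case, Lemma~\ref{lem:vanishing} proves it for $t\le a$. For $t>a$ we have $\RHom(\cL_t,\cL_a)=0$, so \eqref{eq:quotient} gives $\Hom(\cL_t,S_b)=\Hom(\cL_t,\cL_b)$. This space is zero for $a<t<b$ by the choice of $a$. By exceptionality it is $k$ for $t=b$ and zero for $t>b$.

Since $S_t$ is a quotient of $\cL_t$, the space $\Hom(S_t,S_b)$ embeds in $\Hom(\cL_t,S_b)$. By \eqref{eq:dual}, the only nonzero maps among the $S_b$ are therefore scalar automorphisms, and Lemma~\ref{lem:ringel} applies. Each $\cL_b$ lies in $\cW$, by \eqref{eq:quotient} and induction on $b$. Hence every sheaf in $\langle\cE\rangle$ lies in $\cW$. A nonzero member of $\cW$ contains some $S_b$, so its support has positive dimension. Thus no $\cO_x$ lies in $\langle\cE\rangle$.
\end{proof}

This already settles the case where $K$ is nef.

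\subsection{Moving one blowup center}\label{subsec:moving}

In this subsection $k$ is uncountable. A property holds at a \emph{very general} point of a surface if it holds outside a countable union of proper closed subsets. Such a union does not contain all points.

For a surface $Y$ and a point $y\in Y$, let $f_y\colon X_y\to Y$ be the blowup at $y$, with exceptional curve $E_y$. The decompositions $\Pic(X_y)=f_y^*\Pic(Y)\oplus\mathbb ZE_y$ identify all the groups $\Pic(X_y)$. A collection $\cE$ of line bundles on one $X_p$ thus gives a collection $\cE_y$ on every $X_y$.

\begin{lemma}[cf.\ {\cite[\S3]{Hu18}, \cite[Proposition~3.19]{LZ26a}}]\label{lem:moving}
Suppose that $X=X_p$ and that $\cE$ generates a point. For very general $y\in Y$:
\begin{enumerate}
\item every divisor class that is effective on $X_y$ is effective on $X$;
\item $\cE_y$ is exceptional and generates a point.
\end{enumerate}
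\end{lemma}

\begin{proof}
The surfaces $X_y$ are the fibers of the smooth projective morphism $g\colon\cX=\Bl_\Delta(Y\times Y)\to Y$, and each divisor class is induced on all fibers by one line bundle on $\cX$. By semicontinuity, a class that is not effective on $X_p$ is effective only over a proper closed subset of $Y$. The group $\Pic(X)$ is countable because $H^1(\cO_X)=0$, so (i) follows. Semicontinuity also shows that \eqref{eq:exceptional} holds for $\cE_y$ when $y$ is near $p$.

It remains to generate a point. Let $h\colon\cX\times_Y\cX\to\cX$ be the second projection. Its fiber over $z\in X_y$ is $X_y$. Let $\widetilde\cL_i$ be the extension of $\cL_i$ to $\cX$, pulled back by the first projection. Let $F_n$ be the structure sheaf of the diagonal of $\cX\times_Y\cX$, and define perfect complexes
\[
F_{i-1}=\Cone\bigl(h^*Rh_*(\widetilde\cL_i^{-1}\otimes F_i)\otimes\widetilde\cL_i\longrightarrow F_i\bigr)
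\qquad(i=n,\ldots,1).
\]
Write $F_i^z$ for the derived restriction of $F_i$ to $h^{-1}(z)=X_y$. Then $F_n^z=\cO_z$, and base change gives evaluation triangles
\[
\RHom(\cL_{i,y},F_i^z)\otimes\cL_{i,y}\longrightarrow F_i^z\longrightarrow F_{i-1}^z .
\]
Thus $\cO_z\in\langle\cE_y\rangle$ if and only if $F_0^z\in\langle\cE_y\rangle$.

Take $x\in X_p$ with $\cO_x\in\langle\cE\rangle$. Exceptionality and descending induction on $i$ give $\RHom(\cL_j,F_{i-1}^x)=0$ for $j\ge i$. So $F_0^x$ lies in $\langle\cE\rangle$ and is right orthogonal to it, which forces $F_0^x=0$. By Nakayama's lemma, $\Supp F_0$ misses $h^{-1}(x)$. As $h$ is proper, $U=\cX\setminus h(\Supp F_0)$ is open and nonempty. For $z\in U$ we have $F_0^z=0$, so $\cE_y$ generates a point for every $y$ in the nonempty open set $g(U)$.
\end{proof}

Call $(X,\cE)$ a \emph{bad pair} of length $n$ if $\cE$ generates a point and $|2K|\ne\varnothing$. We want to show that there are none. Recall that $h^0(2K)$ is unchanged by blowups.

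\begin{lemma}[cf.\ {\cite[Lemma~3.2]{LZ26a}}]\label{lem:rigid}
Suppose that $|2K|\ne\varnothing$. Then every integral curve $E$ with $K\cdot E<0$ is a $(-1)$-curve, and every Hom divisor $D$ has $h^0(D)=1$.
\end{lemma}

\begin{proof}
Since $2K$ is effective, $K\cdot G\ge0$ for every nef divisor $G$. So $E$ is not nef, that is, $E^2<0$, and adjunction makes $E$ a $(-1)$-curve. If $|D|$ had a second member, cancelling the common part would give linearly equivalent effective divisors $G,G'$ without common components, with $0<G\le D$. Then $G$ is nef, so $2\chi(\cO_G)=-G^2-K\cdot G\le0$. This contradicts Lemma~\ref{lem:subdivisors}.
\end{proof}

\begin{proposition}\label{prop:general}
If there is a bad pair of length $n$, then there is one of length $n$ for which
\begin{equation}\label{eq:general}
\text{every Hom divisor with a component of negative canonical degree is a $(-1)$-curve.}
\end{equation}
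\end{proposition}

\begin{proof}
For a bad pair, put
\[
\Sigma(X,\cE)=\{B\in\Pic(X): B\text{ and }D_j-D_i-B\text{ are both effective for some }i<j\}.
\]
These are the classes of the subdivisors of Hom divisors, so the set is finite by Lemma~\ref{lem:rigid}. Choose a bad pair of length $n$ for which it has the fewest elements.

Let $D$ be a Hom divisor with a prime component $E$ such that $K\cdot E<0$. By Lemma~\ref{lem:rigid}, $E$ is a $(-1)$-curve; let $f\colon X\to Y$ contract it. Suppose that $D\ne E$. Since $\chi(\cO_{mE})=m(m+1)/2$ and $\chi(\cO_D)=1$, the divisor $D$ is not a multiple of $E$. Being connected, it has a prime component $C\ne E$ that meets $E$. Lemma~\ref{lem:subdivisors} gives
\[
1\le\chi(\cO_{C+E})=\chi(\cO_C)+\chi(\cO_E)-C\cdot E\le2-C\cdot E,
\]
so $C\cdot E=1$. Hence $C+E=f^*C_0$ with $C_0=f(C)$, and
\[
h^0(Y,\cO_Y(C_0))=h^0(C+E)\le h^0(D)=1.
\]

Choose $y\in Y\setminus C_0$ satisfying both conclusions of Lemma~\ref{lem:moving}. By (ii), $(X_y,\cE_y)$ is a bad pair of length $n$. By (i), $\Sigma(X_y,\cE_y)\subseteq\Sigma(X,\cE)$. The class $C=f^*C_0-E$ belongs to $\Sigma(X,\cE)$. The corresponding class $f_y^*C_0-E_y$ is not effective, because the only member of $|C_0|$ misses $y$. So the inclusion is strict, contrary to our choice. Therefore $D=E$.
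\end{proof}

\subsection{Finding an adjacent pair}\label{subsec:adjacent}

\begin{proposition}[cf.\ {\cite[Proposition~3.28]{LZ26a}}]\label{prop:adjacent}
If $\cE$ generates a point and satisfies \eqref{eq:general}, then $\cL_{a+1}\simeq\cL_a(E)$ for some index $a$ and some $(-1)$-curve $E$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:obstruction} and \eqref{eq:general}, some Hom divisor $E\in|D_b-D_a|$ is a $(-1)$-curve. Choose one with $b-a$ minimal, and suppose that $a<t<b$. The classes $D_t-D_a$ and $D_b-D_t$ add up to $E$, so one of them has negative canonical degree. Call it $A$, and call the other $B$. Both $\cO_X(-A)$ and $\cO_X(-B)$ are acyclic. Thus $\chi(A)=-K\cdot A>0$ by \eqref{eq:rr}, while Serre duality gives
\[
h^2(A)=h^0(K-A)\le h^0(K-A+E)=h^0(K+B)=h^2(-B)=0.
\]
Hence $|A|$ has a member. It is a Hom divisor of negative canonical degree, so it is a $(-1)$-curve by \eqref{eq:general}. This contradicts the minimality of $b-a$.
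\end{proof}

\subsection{Pushing the collection forward}\label{subsec:contraction}

The next statement reverses the augmentation of Hille and Perling \cite[\S5]{HP11}.

\begin{proposition}[cf.\ {\cite[Proposition~3.31]{LZ26a}}]\label{prop:contraction}
Let $f\colon X\to Y$ contract a $(-1)$-curve $E$, and suppose that $\cL_{a+1}\simeq\cL_a(E)$. If $\cE$ generates a point, then so does some exceptional collection of $n-1$ line bundles on $Y$.
\end{proposition}

\begin{proof}
After twisting $\cE$ by a multiple of $E$, we may assume that $D_a\cdot E=0$, and so $D_{a+1}\cdot E=-1$. For $t<a$, sequence \eqref{eq:restriction} with $b=a+1$ shows that $\cO_E(D_t-D_a)$ is acyclic. For $t>a+1$, sequence \eqref{eq:quotient} tensored with $\cL_t^{-1}$ shows that $\cO_E(D_{a+1}-D_t)$ is acyclic. An acyclic line bundle on $\mathbb P^1$ has degree $-1$. Therefore $D_t\cdot E=-1$ for $t<a$, and $D_t\cdot E=0$ for $t>a+1$. It follows that
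\[
\cL_t\simeq f^*\cM_t\otimes\cO_X(\varepsilon_tE),\qquad
\varepsilon_t=
\begin{cases}
1,&t<a\text{ or }t=a+1,\\
0,&\text{otherwise},
\end{cases}
\]
for line bundles $\cM_t$ on $Y$ with $\cM_{a+1}\simeq\cM_a$.

Let $\cE'=(\cM_t)_{t\ne a+1}$. Recall that $Rf_*\cO_X\simeq Rf_*\cO_X(E)\simeq\cO_Y$. For indices $i\le j$ different from $a+1$ we have $\varepsilon_i-\varepsilon_j\in\{0,1\}$, so the projection formula gives
\[
\RHom(\cM_j,\cM_i)\simeq\RHom(\cL_j,\cL_i).
\]
Thus $\cE'$ is exceptional. Likewise $Rf_*\cL_t\simeq\cM_t$ for all $t$, so $Rf_*$ maps $\langle\cE\rangle$ into $\langle\cE'\rangle$. It maps $\cO_x$ to $\cO_{f(x)}$, so $\cE'$ generates a point.
\end{proof}

\subsection{Proof of the main theorem}\label{subsec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $X$ is not rational. By \eqref{eq:exceptional} and Castelnuovo's criterion, $|2K|\ne\varnothing$, so $(X,\cE)$ is a bad pair. Extension to a larger algebraically closed field preserves the dimensions of cohomology groups and the relation $\cO_x\in\langle\cE\rangle$. We may therefore assume that $k$ is uncountable.

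Take a bad pair over $k$ of the least possible length $n$. By Proposition~\ref{prop:general}, we may assume that it satisfies \eqref{eq:general}. Propositions~\ref{prop:adjacent} and~\ref{prop:contraction} then produce a bad pair of length $n-1$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:characterization}]
The implication (i)$\Rightarrow$(ii) is \cite[Theorem~5.6]{HP11}, the implication (ii)$\Rightarrow$(iii) is trivial, and (iii)$\Rightarrow$(i) is Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}
The assertion of geometric rationality in \cite[Corollary~A.2]{LZ26a} follows as well. Let $X$ be a smooth geometrically integral projective surface over any field, with a full exceptional collection $\cE$ of line bundles. Choose a closed point $x$ with separable residue field. Over the algebraic closure, $\cE$ remains exceptional and $\cO_x$ splits into structure sheaves of points, so Theorem~\ref{thm:main} applies.
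\end{remark}

\end{document}
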